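# The Lie idempotents of the Loday–Ronco algebra and their lifts to rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton lifted a one-parameter family of Lie idempotents of the descent algebra to the free pre-Lie algebra PL of rooted trees. We determine all Lie idempotents of the larger Loday–Ronco algebra. In degree $n$ they are exactly the images of $L_n/n+[\mathrm{PL},\mathrm{PL}]_n$, where $L_n$ is the linear tree. This family has dimension $(2.955\ldots)^{n+o(n)}$, whereas the whole descent algebra has dimension $2^{n-1}$. We also prove Chapoton's conjecture that dendriform Lie elements are pre-Lie in three stronger forms: over every commutative ring (with divided powers), multilinearly, and for tridendriform and Rota–Baxter algebras of any weight.

## 1. Introduction

### 1.1 Setting

Let $K$ be a commutative ring. View permutations as words, and let $\mathrm{Lie}_n\subset KS_n$ be the span of the multilinear iterated commutators of $1,\dots,n$. A permutation $\sigma$ acts on words by $t_1\cdots t_n\mapsto t_{\sigma_1}\cdots t_{\sigma_n}$. A *Lie idempotent* is an element of $KS_n$ that acts as a projection onto the Lie elements.

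For $\alpha\in S_p$ and $\beta\in S_q$, consider the permutations $vw\in S_{p+q}$ such that $v$ and $w$ standardize to $\alpha$ and $\beta$. Let $\alpha\prec\beta$ be the sum of those whose largest letter is in $v$, and $\alpha\succ\beta$ the sum of the others.

The permutation $1$ generates, under $\prec$ and $\succ$, the Loday–Ronco algebra $\mathrm{PBT}=\bigoplus_n\mathrm{PBT}_n$. This is the free dendriform algebra on one generator. An element $\sum a_\sigma\sigma$ lies in $\mathrm{PBT}_n$ exactly when $a_\sigma$ depends only on the shape of the decreasing binary tree of $\sigma$. In particular, $\mathrm{PBT}_n$ contains the descent algebra [LR].

Let $\mathrm{PL}_n$ be the span of the unlabelled rooted trees with $n$ vertices, and let $r_n$ be their number. The product $S\triangleright T$ is the sum of all graftings of the root of $S$ onto a vertex of $T$. Put $[x,y]=x\triangleright y-y\triangleright x$ in PL.

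On permutations put $a\triangleright b=a\succ b-b\prec a$. Since PL is the free pre-Lie algebra [CL], there is a morphism $\varphi:\mathrm{PL}\to\mathrm{PBT}$ with $\varphi(\bullet)=1$. It sends the linear tree $L_n$ to Dynkin's element $\Psi_n=[\cdots[[1,2],3],\dots,n]$.

### 1.2 Previous results

The following results are in characteristic zero.

* Chapoton [C2] constructed a series $\Omega_q$ whose components are mapped by $\varphi$, up to scalars, to the one-parameter family of Lie idempotents of [KLT].
* Gelfand, Krob, Lascoux, Leclerc, Retakh and Thibon [G+] showed that the Lie idempotents *of the descent algebra* form the set $\Psi_n/n+[\mathfrak l,\mathfrak l]_n$. Here $\mathfrak l$ is the free Lie algebra generated by the $\Psi_i$ under the commutator of $\prec+\succ$. So all of these lift to PL.
* Explicit tree expansions of such idempotents, including multiparameter families, were found by Chapoton [C3], Foissy–Menous–Novelli–Thibon [FMNT] and Menous–Novelli–Thibon [MNT].
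* Chapoton proved $\varphi(\mathrm{PL}_n)\subset\mathrm{PBT}_n\cap\mathrm{Lie}_n$ and conjectured equality [C1, C2, C3]. The construction of $\Omega_q$ was designed to bypass this conjecture. Schocker [Sc] solved the analogous problem for coplactic classes.
* Écalle [E] announces exact dimension formulas for the alternality filtration of the flexion algebra on one flexion unit, which is a model of PBT. This bears directly on the conjecture for one generator in characteristic zero. I have seen only the abstract of [E], and I claim no priority for that case.

### 1.3 New results

**Theorem A.** *Let $K$ be a field of characteristic zero. Then $\varphi$ is a bijection from*
$$\tfrac1nL_n+[\mathrm{PL},\mathrm{PL}]_n$$
*onto the set of all Lie idempotents in $\mathrm{PBT}_n$. This affine space has dimension $d_n=r_n-g_n$, where*
$$1-\sum_{n\ge1}g_nx^n=\Big(\sum_{n\ge0}r_{n+1}x^n\Big)^{-1}.$$
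*We have $d_n^{1/n}\to2.955\ldots$, and for every $n\ge5$ some of these idempotents lie outside the descent algebra.*

The dimensions of the two affine spaces of Lie idempotents begin as follows.

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| descent algebra [G+] | 1 | 2 | 5 | 8 | 17 | 29 |
| $\mathrm{PBT}_n$ (Theorem A) | 1 | 2 | 6 | 12 | 32 | 74 |

For a labelled rooted forest $T$, let $\mathrm{Ext}(T)$ be the set of orderings of its vertices in which each vertex comes after all its descendants.

**Theorem B.** *For every rooted tree $T$, the element $X_T=\varphi(T)/|\mathrm{Aut}\,T|$ has integer coefficients. Over every commutative ring $K$, the $X_T$ with $n$ vertices form a basis of $\mathrm{PBT}_n\cap\mathrm{Lie}_n$. An element $a=\sum a_\sigma\sigma$ of this intersection equals*
$$a=\sum_T\Big(\sum_{\sigma\in \mathrm{Ext}(T)}a_\sigma\Big)X_T,\tag{1}$$
*where each $T$ is given any one labelling with $12\cdots n\in\mathrm{Ext}(T)$.*

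The case $K=\mathbb Q$ is Chapoton's conjecture. In characteristic zero, and for elements already known to come from PL, formula (1) is essentially in [MNT].

Both theorems rest on a statement about rational moulds, in the spirit of [C1, CHNT]. Let $K$ be a field and $\lambda\in K$. Let $I$ be a finite set of positive integers. A *word on $I$* uses each letter of $I$ exactly once. Let $A[I]$ be the span of these words and $\mathrm{Lie}[I]$ its subspace of Lie polynomials. Put
$$C[I]=K(u_i:i\in I),\qquad \mathcal M[I]=C[I]\otimes_K A[I].$$
Elements of $\mathcal M[I]$ are *moulds*. Those in $C[I]\otimes\mathrm{Lie}[I]$ are *Lie* (or alternal). Moulds on disjoint sets are multiplied by multiplying coefficients and concatenating words.

For $I\ne\emptyset$ and $f\in\mathcal M[I]$ set
$$u_I=\sum_{\emptyset\ne J\subset I}\lambda^{|J|-1}\prod_{j\in J}u_j,\qquad Rf=f/u_I.$$
Since $u_{I\sqcup J}=u_I+u_J+\lambda u_Iu_J$, the operator $R$ satisfies the Rota–Baxter identity
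$$(Rf)(Rg)=R\big((Rf)g+f(Rg)+\lambda fg\big).\tag{2}$$
Put $f\succ g=(Rf)g$, $f\prec g=f(Rg)$ and $f\triangleright g=[Rf,g]$. For moulds, square brackets always denote the ordinary commutator.

In each of the three cases below, let $E[I]$ and $G[I]$ be the smallest families of $K$-subspaces of $\mathcal M[I]$ that contain the one-letter words and are stable under the listed operations.

| Case | $\lambda$ | $E$ | $G$ |
|---|---|---|---|
| (D) dendriform, pre-Lie | $0$ | $\prec,\ \succ$ | $\triangleright$ |
| (T) tridendriform, post-Lie | any | $\prec,\ \succ$, product | $\triangleright$, commutator |
| (RB) Rota–Baxter | any | $R$, product | $R$, commutator |

**Theorem C.** *Over any field, and in each of the three cases, the Lie moulds in $E[I]$ are exactly the elements of $G[I]$.*

We prove the theorems in the order C, B, A.

## 2. Multilinear preliminaries

Write $\langle f,w\rangle$ for the coefficient of the word $w$ in $f$, extended linearly in $w$. Write $w|_J$ for the subword formed by the letters in $J$, and ш for the shuffle product.

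For a partition $\pi=(J_1,\dots,J_r)$ of $I$ into nonempty blocks, define
$$\Delta_\pi w=w|_{J_1}\otimes\cdots\otimes w|_{J_r},$$
and extend it $C[I]$-linearly to moulds. The coefficient of $y_1\otimes\cdots\otimes y_r$ in $\Delta_\pi f$ is $\langle f,y_1\text{ ш }\cdots\text{ ш }y_r\rangle$.

The first lemma is the multilinear Ree criterion [R]. We recall the proof to show that it needs no hypothesis on the ring.

**Lemma 1.** *Over any commutative ring, and for $I\neq\emptyset$, an element $f\in A[I]$ is Lie if and only if $\langle f,v\text{ ш }w\rangle=0$ for all nonempty words $v,w$ on complementary subsets of $I$.*

*Proof.* The condition says that $f$ is primitive for the unshuffle coproduct. Letters are primitive, and so are commutators of primitive elements.

Conversely, suppose the condition holds, and fix $m\in I$. The only word ending in $m$ in $[w_1,[w_2,\dots[w_s,m]\cdots]]$ is $w_1\cdots w_sm$. After subtracting a Lie element, we may therefore assume that no word of $f$ ends in $m$. Every word of $vm\text{ ш }w$ other than $vmw$ has fewer than $|w|$ letters after $m$. Induction on $|w|$ gives $\langle f,vmw\rangle=0$, so $f=0$. ∎

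The unshuffle coproduct is multiplicative, which gives the following rule.

**Product rule.** Let $\ell_1,\dots,\ell_s$ be Lie elements, or Lie moulds, whose sets of letters partition $I$. Then $\Delta_\pi(\ell_1\cdots\ell_s)=0$ unless this partition refines $\pi$. If it does refine $\pi$, the result is the pure tensor whose $j$-th factor is the ordered product of those $\ell_i$ with letters in $J_j$.

In the rest of this section and in Section 3, $K$ is a field. A product of subspaces means the $K$-span of the products.

**Lemma 2.** *Let $N=J_1\sqcup\dots\sqcup J_r$. The multiplication map $\bigotimes_jC[J_j]\to C[N]$ is injective. For $K$-subspaces $V_j\subset C[J_j]$,*
$$\bigcap_j V_j\,C[N\setminus J_j]=V_1\cdots V_r.$$

*Proof.* Over any base field, linearly independent rational functions remain independent over the field of rational functions in a disjoint set of variables. To see this, clear denominators and compare monomials. This proves injectivity.

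The inclusion $\supset$ is clear. Let $h$ lie in the intersection. Write $h=\sum_sa_sh_s$ with linearly independent $a_s\in V_1$ and with $h_s\in C[N\setminus J_1]$.

Fix $j>1$ and put $F=C[N\setminus(J_1\cup J_j)]$. We can also write $h=\sum_th'_tb_t$ with $b_t\in V_j$ and $h'_t\in C[N\setminus J_j]$. By injectivity over the base field $F$,
$$\sum_s a_s\otimes h_s=\sum_t h'_t\otimes b_t\quad\text{in }C[N\setminus J_j]\otimes_FC[N\setminus J_1].$$
The $a_s$ are independent over $F$, so $h_s\in V_jF$. This holds for every $j>1$, and induction on $r$ gives $h_s\in V_2\cdots V_r$. ∎

By Lemma 2 we may regard $\mathcal M[J_1]\otimes_K\cdots\otimes_K\mathcal M[J_r]$ as a subspace of the target of $\Delta_\pi$.

**Lemma 3.** *For $\emptyset\ne J\subset I$, let $\mathfrak g[J]\subset\mathcal M[J]$ be $K$-spaces of Lie moulds such that $[\mathfrak g[J],\mathfrak g[J']]\subset\mathfrak g[J\sqcup J']$ for disjoint $J,J'$. If a Lie mould $f\in\mathcal M[I]$ is a sum of products of elements of these spaces, then $f\in\mathfrak g[I]$.*

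*Proof.* Exchanging two adjacent factors changes a product by a product with fewer factors. Hence $f=\sum_\pi\mu(x_\pi)$. Here $\pi=(J_1,\dots,J_r)$ runs over the partitions of $I$, with blocks ordered by their minima, $x_\pi\in\bigotimes_j\mathfrak g[J_j]$, and $\mu$ is multiplication.

If $f\neq0$, choose $\pi$ with $x_\pi\ne0$ and with as many blocks as possible. The product rule gives $\Delta_\pi f=x_\pi\neq0$. Since $f$ is Lie, $\pi$ has only one block. ∎

## 3. Proof of Theorem C

Elements of $G[I]$ are clearly Lie and lie in $E[I]$. We prove the converse by induction on $|I|$. The key point is Step 2. Step 3 adapts the usual proof of the Cartier–Milnor–Moore theorem for twisted Hopf algebras (compare [St]).

### Step 1. Normal form and reduction

Put $B[\emptyset]=K$, and $B[J]=RE[J]$ for $J\neq\emptyset$. By (2), in all three cases,
$$B[J]\,B[J']\subset B[J\sqcup J'].\tag{3}$$
Each $E[J]$ is spanned by moulds involving a single word. Hence $B[J]=\bigoplus_wB_w\,w$ for certain $K$-subspaces $B_w\subset C[J]$.

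The space $E[I]$ is spanned by the products
$$b_0\,m_1\,b_1\cdots m_k\,b_k\qquad(m_i\text{ letters},\ b_i\in B),\tag{4}$$
with $k=1$ in case (D), $k\ge1$ in case (T), and $k\ge0$ in case (RB). Indeed, these products lie in $E$, and by (3) their span is stable under the defining operations.

Let $E_M$ be the span of the allowed products (4) with $\{m_1,\dots,m_k\}=M$, and put $E'=\sum_{M\ne\emptyset}E_M$.

All coefficients that occur are polynomials in the functions $1/u_J$. On this ring, evaluation at $u_j=\infty$ is a homomorphism $\varepsilon_j$. It kills $1/u_J$ if $j\in J$ and fixes it otherwise. So $\varepsilon_j$ is the identity on $E_M$ if $j\in M$, and is zero on $E_M$ if $j\notin M$. It follows that
$$\mathrm{pr}_M=\prod_{j\in M}\varepsilon_j\prod_{j\in I\setminus M}(1-\varepsilon_j)$$
projects $E[I]=\bigoplus_ME_M$ onto $E_M$. It acts $K$-linearly on coefficients, so it sends Lie moulds to Lie moulds.

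We claim that it suffices to treat Lie moulds in $E_M$ with $M\ne\emptyset$. This is immediate in cases (D) and (T), where $E[I]=E'$.

In case (RB), consider a monomial built from letters by products and $R$. If some letter lies outside every $R$, the monomial is in $E'$. Otherwise (2) rewrites it as $R$ applied to a combination of monomials with fewer occurrences of $R$. So every $f\in E[I]$ can be written $\sum_{e=0}^dR^ef_e$ with $f_e\in E'$. If $f$ is Lie, then so are $f_0=\sum_{M\ne\emptyset}\mathrm{pr}_Mf$ and $R^{-1}(f-f_0)$. Induction on $d$ proves the claim.

From now on, $f\in E_M$ is Lie, $k=|M|\ge1$, and $N=I\setminus M$.

### Step 2. Separation of variables

Every word on $I$ can be written uniquely as $w_0m_1w_1\cdots m_kw_k$ with $m_1,\dots,m_k\in M$. Call $w_i$ its $i$-th *slot*. Fix an ordering $m_1,\dots,m_k$ of $M$, and put
$$z(w_0,\dots,w_k)=\langle f,\,w_0m_1w_1\cdots m_kw_k\rangle,$$
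extended multilinearly. By (4), $z(w_0,\dots,w_k)\in B_{w_0}\cdots B_{w_k}$.

**Claim.** *Let $v,w_0,\dots,w_k$ be possibly empty words whose concatenation is a word on $N$. If $w_i$ is a word on $J$, then*
$$z(w_0,\dots,v\text{ ш }w_i,\dots,w_k)\in B_{w_i}\,C[N\setminus J].\tag{5}$$

We use induction on $|v|$. The case where $v$ is empty was just noted. Let $v$ be nonempty. The word $w_0m_1\cdots m_kw_k$ is also nonempty, so Lemma 1 gives
$$0=\langle f,\ v\text{ ш }(w_0m_1\cdots m_kw_k)\rangle=\sum_{v=v_0v_1\cdots v_k}z(v_0\text{ ш }w_0,\dots,v_k\text{ ш }w_k).$$
Take a term with $|v_i|<|v|$ and expand the shuffles in the slots other than $i$. By induction, this term lies in $B_{w_i}C[N\setminus J]$. The only remaining term is the left side of (5). This proves the claim.

A *pattern* $\pi$ consists of:

* an ordering $m_1,\dots,m_k$ of $M$;
* a partition of $N$ into nonempty blocks $J_1,\dots,J_r$, numbered by their minima;
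* a slot number $s_j\in\{0,\dots,k\}$ for each block.

A word $w$ *fits* $\pi$ if $w|_M=m_1\cdots m_k$ and, for each $j$, all letters of $J_j$ lie in slot $s_j$. Define a $C[I]$-linear map $\delta_\pi$ by $\delta_\pi w=w|_{J_1}\otimes\cdots\otimes w|_{J_r}$ if $w$ fits $\pi$, and $\delta_\pi w=0$ otherwise.

Call $h\in\mathcal M[I]$ *separated* if
$$\delta_\pi h\in B[J_1]\otimes_K\cdots\otimes_K B[J_r]\quad\text{for every pattern }\pi.$$
An empty tensor product is $K$.

The coefficient of $y_1\otimes\cdots\otimes y_r$ in $\delta_\pi f$ is the value of $z$ obtained by placing in slot $i$ the shuffle of all $y_j$ with $s_j=i$. By (5), it lies in $B_{y_j}C[N\setminus J_j]$ for every $j$. By Lemma 2, it lies in $B_{y_1}\cdots B_{y_r}$. Therefore $f$ is separated.

### Step 3. Factorization of separated moulds

For $\emptyset\ne J\subset N$, let $P[J]$ be the space of Lie moulds in $B[J]$. For a pattern $\pi$ and elements $p_j\in P[J_j]$, put
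$$\mu_\pi(p_1\otimes\cdots\otimes p_r)=b_0m_1b_1\cdots m_kb_k,$$
where $b_i$ is the product of the $p_j$ with $s_j=i$, in increasing order of $j$.

For $p\in\bigotimes_jP[J_j]$, the product rule and (3) give three facts:

* $\mu_\pi(p)$ is separated;
* $\delta_\pi\mu_\pi(p)=p$;
* $\delta_\rho\mu_\pi(p)=0$ if $\rho\ne\pi$ has at least as many blocks as $\pi$.

We show that every separated mould $h$ is a sum of elements $\mu_\pi(p)$.

If $h\ne0$, then some $\delta_\pi h$ is nonzero: take for blocks the nonempty slots of a word occurring in $h$. Let $r$ be the largest number of blocks of a pattern with $\delta_\pi h\neq0$.

Let $\pi$ have $r$ blocks. Splitting one block into two blocks in the same slot gives a pattern with $r+1$ blocks, which kills $h$. Thus $\delta_\pi h$ is killed by applying any two-block map $\Delta$ to any one tensor factor. By Lemma 1, the common kernel of these maps on $B[J_j]$ is $P[J_j]$. Since $K$ is a field, it follows that $\delta_\pi h\in\bigotimes_jP[J_j]$.

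The mould
$$h-\sum_{\pi\text{ with }r\text{ blocks}}\mu_\pi(\delta_\pi h)$$
is therefore defined and separated. It is killed by every pattern with at least $r$ blocks. Repeating this subtraction ends at zero.

### Step 4. Conclusion

For $\emptyset\neq J\subset N$ we have $|J|<|I|$, so $P[J]=RG[J]$ by the induction hypothesis. For nonempty $J\subset I$ define
$$\mathfrak g[J]=\begin{cases}RG[J]&\text{if }J\cap M=\emptyset,\\ G[J]&\text{if }J\cap M\ne\emptyset.\end{cases}$$
By Steps 2 and 3, $f$ is a sum of products of elements of $\mathfrak g$.

The family $\mathfrak g$ is closed under commutators. When at most one of the two sets meets $M$, this follows from
$$[Rg,Rh]=R(g\triangleright h-h\triangleright g+\lambda[g,h]),\qquad [Rg,h]=g\triangleright h.$$
If both sets meet $M$, then $|M|\ge2$. We are then in case (T) or (RB), where $G$ is closed under commutators.

Lemma 3 now gives $f\in\mathfrak g[I]=G[I]$. ∎

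## 4. Proof of Theorem B

From now on we are in case (D), so $\lambda=0$.

### 4.1 From moulds to endomorphisms

Let $W[I]=\mathrm{End}_K A[I]$. Let $f\in W[J]$, $g\in W[J']$, and let $t$ be a word on $J\sqcup J'$. Define
$$(f\prec g)(t)+(f\succ g)(t)=f(t|_J)\,g(t|_{J'}),$$
where the first term is zero if $t$ ends in $J'$, and the second is zero if $t$ ends in $J$. Then $f\triangleright g=f\succ g-g\prec f$ is given by
$$(f\triangleright g)(t)=\begin{cases}[f(t|_J),g(t|_{J'})]&\text{if $t$ ends in }J',\\0&\text{otherwise.}\end{cases}\tag{6}$$

Let $K$ be a field. As in [CHNT], put $F_t=\prod_{j=1}^{|t|}(u_{t_1}+\dots+u_{t_j})^{-1}$. Identity (2) gives, by induction,
$$F_sF_t=\sum_{w\in s\text{ ш }t}F_w.$$
The $F_t$, for $t$ a word on $I$, are linearly independent over $K$. This follows by induction, because $\varepsilon_m(u_IF_t)$ equals $F_{t'}$ if $t=t'm$ and equals zero otherwise.

Consequently the map
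$$W[I]\to\mathcal M[I],\qquad f\mapsto \hat f=u_I\sum_tF_t\,f(t)=\sum_{t=t'm}F_{t'}\,f(t),$$
is injective, and $\hat f$ is Lie exactly when every $f(t)$ is Lie. The map respects $\succ$, since
$$(R\hat f)\,\hat g=\sum_{s,\ t'm}F_sF_{t'}\,f(s)g(t'm)=\sum_{s,\ t'm}\ \sum_{w\in s\text{ ш }t'}F_w\,(f\succ g)(wm).$$
In the same way it respects $\prec$. It sends the identity of $A[\{i\}]$ to the letter $i$.

We may therefore regard $E[I]$ and $G[I]$ as subspaces of $W[I]$. Theorem C becomes
$$G[I]=\{f\in E[I]: f(A[I])\subset\mathrm{Lie}[I]\}.\tag{7}$$

### 4.2 Labelled trees

Let $\mathcal T[I]$ be the span of the rooted trees with vertex set $I$, with the grafting product $\triangleright$. Over $\mathbb Q$, these spaces are the multilinear parts of the free pre-Lie algebra [CL]. The product $\triangleright$ on $W$ is pre-Lie, by (2) and §4.1. So there is a morphism $\Phi:\mathcal T[I]\to W[I]$ that sends one-vertex trees to identity maps and commutes with relabelling.

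Every tree is an integer combination of $\triangleright$-monomials in its vertices. To see this, remove from $T$ one branch $T_1$ at the root, leaving $T_2$. Then $T_1\triangleright T_2-T$ is a sum of trees with smaller root degree, and we use induction on size and then on root degree.

Hence $\Phi(T)$ has an integer matrix, and $\Phi$ is defined over every ring. Over a field, its image is $G[I]$.

**Lemma 4.** *Let $x\in\mathcal T[I]$, let $T$ be a tree on $I$, and let $t\in\mathrm{Ext}(T)$. The coefficient of $T$ in $x$ is*
$$\sum_{w\in\mathrm{Ext}(T)}\langle\Phi(x)(t),w\rangle.$$
*In particular, $\Phi$ is injective over every ring.*

*Proof.* We use induction on $|I|$, the case $|I|=1$ being clear. We may take $x=x_1\triangleright x_2$ with $x_i\in\mathcal T[I_i]$.

The coefficient of $T$ in $x$ is zero unless $I_1$ consists of a non-root vertex and all its descendants. In that case it is the product of the coefficients of $T|_{I_i}$ in $x_i$.

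Now compute the displayed sum. Every word of $\mathrm{Ext}(T)$ ends with the root. If the root is in $I_1$, the sum is zero by (6). Otherwise $\Phi(x)(t)=p_1p_2-p_2p_1$, where each $p_i=\Phi(x_i)(t|_{I_i})$ is Lie.

The term $p_2p_1$ contributes nothing, because its words end in $I_1$. The term $p_1p_2$ contributes only if $I_1$ is closed under taking descendants. It then contributes
$$\prod_{i=1,2}\ \sum_{w\in\mathrm{Ext}(T|_{I_i})}\langle p_i,w\rangle.$$
If the forest $T|_{I_1}$ is disconnected, the sum of its extensions is a sum of shuffles of nonempty words. The first factor then vanishes by Lemma 1. If it is connected, the induction hypothesis gives the required product. ∎

### 4.3 One generator

For $|I|=n$, let $\iota_I:KS_n\to W[I]$ be the action on words from §1.1. Omit the subscript when $I=\{1,\dots,n\}$, so that $\iota(a)(12\cdots n)=a$.

The definitions give, for each operation $\circ\in\{\prec,\succ,\triangleright\}$,
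$$\iota_I(a\circ b)=\sum_{I=J\sqcup J',\ |J|=\deg a}\iota_J(a)\circ\iota_{J'}(b).\tag{8}$$
For $x\in\mathrm{PL}_n$, let $\tilde x\in\mathcal T[I]$ be its sum over all $n!$ labellings. The map $x\mapsto\tilde x$ also satisfies (8) for $\triangleright$. Hence
$$\iota\varphi(x)=\Phi(\tilde x).\tag{9}$$

We have $\tilde T=|\mathrm{Aut}\,T|\,O_T$, where $O_T$ is the sum of the distinct labelled trees of shape $T$. Thus $X_T=\Phi(O_T)(12\cdots n)$ has integer coefficients, and $\iota(X_T)=\Phi(O_T)$.

As a rational multiple of $\varphi(T)$, the element $X_T$ is constant on the classes defining $\mathrm{PBT}_n$ and satisfies the equations of Lemma 1. It therefore lies in $\mathrm{PBT}_n\cap\mathrm{Lie}_n$ over $\mathbb Z$. By Lemma 4, over any ring the $X_T$ are independent and (1) holds on their span.

It remains to prove that they span the intersection.

*Over a field.* Let $a\in\mathrm{PBT}_n\cap\mathrm{Lie}_n$. By (8), $\iota(a)\in E[I]$, and its values are Lie. By (7), $\iota(a)=\Phi(y)$ for some $y$. Now $\iota(a)$ is invariant under relabelling and $\Phi$ is injective, so $y$ is invariant. Hence $y$ is a combination of the $O_T$, and $a$ is a combination of the $X_T$.

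*Over $\mathbb Z$.* Apply the result over $\mathbb Q$. The coefficients in (1) are integers.

*Over any ring.* Let $\partial$ be the integer matrix that pairs the class sums spanning $\mathrm{PBT}_n$ with the shuffles of Lemma 1. Then $\mathrm{PBT}_n\cap\mathrm{Lie}_n=\ker(\partial\otimes K)$. This kernel has dimension $r_n$ over $\mathbb Q$ and over every $\mathbb F_p$. So all nonzero entries of the Smith normal form of $\partial$ equal $1$, and $\ker(\partial\otimes K)=(\ker\partial)\otimes K$. ∎

**Example.** Apply (1) to the family of [KLT], normalized as in [C2]. The coefficient of $T$ in $\Omega_q$ is
$$\frac{(-1)^{n-1}}{|\mathrm{Aut}\,T|\,[n]_q}\sum_{\sigma\in\mathrm{Ext}(T)}(-1)^{d(\sigma)}\,q^{\mathrm{maj}(\sigma)-\binom{d(\sigma)+1}2}\binom{n-1}{d(\sigma)}_q^{-1},$$
where $d(\sigma)$ is the number of descents. For the tree with $\mathrm{Ext}(T)=\{1234,1324,3124\}$ this is $-q^2/([3]_q[4]_q)$, in agreement with the expansion in [C2].

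## 5. Proof of Theorem A

We must determine which pre-Lie elements act as zero on Lie elements. We first do this multilinearly, over any field.

For $f\in G[J]$ and $g\in G[J']$, put $\{f,g\}=f\triangleright g-g\triangleright f$. By (6),
$$\{f,g\}(t)=[f(t|_J),g(t|_{J'})]\quad\text{for every word }t.\tag{10}$$
Let $G'[I]\subset G[I]$ be the span of these brackets over all decompositions $I=J\sqcup J'$ into nonempty sets.

**Lemma 5.** *Let $f\in G[I]$, let $\emptyset\ne J\subset I$, and let $v\in A[I\setminus J]$. There are elements $g_{w,w'}\in G[J]$ such that*
$$f(\ell v)=\sum_{w,w'}w\,g_{w,w'}(\ell)\,w'\qquad\text{for all }\ell\in\mathrm{Lie}[J].$$
*The sum is over pairs of words such that $ww'$ is a word on $I\setminus J$.*

*Proof.* We use induction on $|I|$, and may assume that $v$ is a word. If $v$ is empty, there is nothing to prove.

Otherwise we may take $f=f_1\triangleright f_2$ with $f_i\in G[I_i]$. If $v$ ends in $I_1$, then $f(\ell v)=0$. If $v$ ends in $I_2$, then (6) computes $f(\ell v)$ from $\Delta_{(I_1,I_2)}(\ell v)$. By the product rule, this vanishes unless $J\subset I_1$ or $J\subset I_2$. In these two cases $f(\ell v)$ equals, respectively,
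$$[f_1(\ell\, v|_{I_1}),f_2(v|_{I_2})]\qquad\text{or}\qquad[f_1(v|_{I_1}),f_2(\ell\, v|_{I_2})].$$
Apply the induction hypothesis to the factor containing $\ell$. ∎

**Proposition 6.** *An element $f\in G[I]$ vanishes on $\mathrm{Lie}[I]$ if and only if $f\in G'[I]$.*

*Proof.* A bracket (10) factors through $\Delta_{(J,J')}$, so it kills $\mathrm{Lie}[I]$.

For the converse, let $A_k\subset A[I]$ be the span of the products of at most $k$ Lie elements. Then $A_1=\mathrm{Lie}[I]$ and $A_{|I|}=A[I]$. It suffices to prove the following statement.

> If $k\ge2$ and $f\in G[I]$ kills $A_{k-1}$, then $f-f'$ kills $A_k$ for some $f'\in G'[I]$.

Fix a partition $\pi=(J_1,\dots,J_k)$ of $I$, with blocks ordered by their minima. Define the multilinear map
$$\beta(\ell_1,\dots,\ell_k)=f(\ell_1\cdots\ell_k),\qquad \ell_i\in\mathrm{Lie}[J_i].$$
Since $f$ kills $A_{k-1}$, the order of the factors on the right does not matter.

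*The form of $\beta$.* We may put any $\ell_i$ first and apply Lemma 5. Hence, in every word occurring in a value of $\beta$, the letters of each $J_i$ are consecutive.

Sort these words according to the order $\sigma\in S_k$ of the blocks. This gives components
$$\beta_\sigma\in H_1\otimes\cdots\otimes H_k,\qquad H_i=\mathrm{Hom}(\mathrm{Lie}[J_i],A[J_i]).$$
Let $Q_i\subset H_i$ be the space of restrictions of elements of $G[J_i]$.

Fix $i$. In each factor $j\ne i$, contract $\beta_\sigma$ with a linear form $h\mapsto\langle h(\ell_j),w_j\rangle$. Such forms span $H_j^*$. The result is the restriction of one of the maps $g_{w,w'}$ of Lemma 5, taken with $v=\prod_{j\neq i}\ell_j$. Here $w$ and $w'$ are the concatenations of the $w_j$ that come before and after $i$ in the order $\sigma$.

So every such contraction lies in $Q_i$. As this holds for every $i$,
$$\beta_\sigma\in Q_1\otimes\cdots\otimes Q_k.$$
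Choose elements $g_{i,s}\in G[J_i]$ whose restrictions form a basis of $Q_i$. We obtain
$$\beta(\ell_1,\dots,\ell_k)=\sum_{\mathbf s=(s_1,\dots,s_k)}P_{\mathbf s}\big(g_{1,s_1}(\ell_1),\dots,g_{k,s_k}(\ell_k)\big)\tag{11}$$
for certain multilinear associative polynomials $P_{\mathbf s}$ in $k$ variables.

*Each $P_{\mathbf s}$ is Lie.* Let $v$ and $w$ be nonempty words on complementary subsets $S$ and $S'$ of $\{1,\dots,k\}$. Apply to (11) the map $\Delta$ for the two blocks $\bigcup_{i\in S}J_i$ and $\bigcup_{i\in S'}J_i$. The result is zero, because the values of $f$ are Lie.

Extract the part in which the $J_i$ appear in the order $v$ in the first tensor factor, and in the order $w$ in the second. This gives
$$\sum_{\mathbf s}\langle P_{\mathbf s},v\text{ ш }w\rangle\ g_{1,s_1}(\ell_1)\otimes\cdots\otimes g_{k,s_k}(\ell_k)=0$$
for all $\ell_1,\dots,\ell_k$. By linear independence, every $\langle P_{\mathbf s},v\text{ ш }w\rangle$ vanishes. Lemma 1 shows that $P_{\mathbf s}$ is Lie.

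*Subtraction.* For a word $t$ on $I$, define
$$f_\pi(t)=\sum_{\mathbf s}P_{\mathbf s}\big(g_{1,s_1}(t|_{J_1}),\dots,g_{k,s_k}(t|_{J_k})\big).$$
By (10), $f_\pi$ is a combination of iterated brackets $\{\,,\}$ of the $g_{i,s}$. Since $k\ge2$, it lies in $G'[I]$.

The map $f_\pi$ factors through $\Delta_\pi$. By the product rule, it kills a product of at most $k$ Lie elements unless their sets of letters are exactly $J_1,\dots,J_k$, in some order. In that case it agrees with $f$, by (11).

So $f'=\sum_\pi f_\pi$, summed over all partitions into $k$ blocks, has the required property. ∎

### Classification

Let $K$ have characteristic zero. By (9) and Lemma 4, $\varphi$ is injective. We claim that, for $x\in\mathrm{PL}_n$,
$$\iota\varphi(x)\text{ kills }\mathrm{Lie}_n\iff x\in[\mathrm{PL},\mathrm{PL}]_n.\tag{12}$$

If $x$ is a sum of brackets, then $\iota\varphi(x)\in G'[I]$ by (8), so it kills $\mathrm{Lie}_n$.

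Conversely, suppose that $\iota\varphi(x)=\Phi(\tilde x)$ kills $\mathrm{Lie}_n$. The morphism $\Phi:\mathcal T\to G$ is bijective, so Proposition 6 shows that $\tilde x$ is a linear combination of brackets of labelled trees. Forgetting the labels gives $n!\,x\in[\mathrm{PL},\mathrm{PL}]$. This proves (12).

By the Dynkin–Specht–Wever theorem [R], $\Psi_n/n=\varphi(L_n/n)$ is a Lie idempotent. Hence $e\in\mathrm{PBT}_n$ is a Lie idempotent if and only if $e-\Psi_n/n$ lies in $\mathrm{Lie}_n$ and acts as zero on $\mathrm{Lie}_n$. By Theorem B and (12), this holds exactly when
$$e\in\varphi\big(L_n/n+[\mathrm{PL},\mathrm{PL}]_n\big).$$

### Dimension

Foissy [F] proved that PL is a free Lie algebra in characteristic zero. Put $g_n=\dim \mathrm{PL}_n/[\mathrm{PL},\mathrm{PL}]_n$. The enveloping algebra is then free associative, with Hilbert series $(1-\sum g_nx^n)^{-1}$.

By the Poincaré–Birkhoff–Witt theorem, this series also counts rooted forests, so it equals $\sum r_{n+1}x^n$. This gives the formula for $d_n=r_n-g_n$.

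In a free Lie algebra, bracketing with a free generator is injective on any homogeneous component not containing that generator. Applying this to $\bullet$ gives $r_{n-1}\le d_n\le r_n$ for $n\ge3$. Otter's theorem $r_n^{1/n}\to2.955\ldots$ [O] gives the growth rate.

### Idempotents outside the descent algebra

By (12), no $L_n$ lies in $[\mathrm{PL},\mathrm{PL}]$. So the $L_n$ belong to a homogeneous free generating set of the Lie algebra PL. Since $g_4=2$, this set has a second generator $y$ in degree $4$.

For $n\ge5$, the element
$$\varphi\big(L_n/n+(\mathrm{ad}\,\bullet)^{n-4}y\big)$$
is a Lie idempotent. Its preimage is not in the Lie subalgebra generated by the $L_i$. By the theorem of [G+] quoted in §1.2, it does not lie in the descent algebra. This completes the proof of Theorem A. ∎

## References

[C1] F. Chapoton, *The anticyclic operad of moulds*, Int. Math. Res. Not. (2007); arXiv:math/0609436.

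[C2] F. Chapoton, *A rooted-trees q-series lifting a one-parameter family of Lie idempotents*, Algebra Number Theory 3 (2009), 611–636; arXiv:0807.1830.

[C3] F. Chapoton, *Flows on rooted trees and the Menous–Novelli–Thibon idempotents*, Math. Scand. 115 (2014), 20–61.

[CHNT] F. Chapoton, F. Hivert, J.-C. Novelli, J.-Y. Thibon, *An operational calculus for the Mould operad*, Int. Math. Res. Not. (2008); arXiv:0710.0349.

[CL] F. Chapoton, M. Livernet, *Pre-Lie algebras and the rooted trees operad*, Int. Math. Res. Not. (2001), 395–408.

[E] J. Écalle, *Flexion algebra meets tree algebra: a tale of asymmetric cross-fertilisation*, manuscript, January 2023.

[F] L. Foissy, *Finite-dimensional comodules over the Hopf algebra of rooted trees*, J. Algebra 255 (2002), 89–120.

[FMNT] L. Foissy, F. Menous, J.-C. Novelli, J.-Y. Thibon, *Quadri-algebras, preLie algebras, and the Catalan family of Lie idempotents*, Algebr. Comb. 5 (2022), 629–666.

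[G+] I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. Retakh, J.-Y. Thibon, *Noncommutative symmetric functions*, Adv. Math. 112 (1995), 218–348.

[KLT] D. Krob, B. Leclerc, J.-Y. Thibon, *Noncommutative symmetric functions II: transformations of alphabets*, Internat. J. Algebra Comput. 7 (1997), 181–264.

[LR] J.-L. Loday, M. Ronco, *Hopf algebra of the planar binary trees*, Adv. Math. 139 (1998), 293–309; and *Order structure on the algebra of permutations and of planar binary trees*, arXiv:math/0102066.

[MNT] F. Menous, J.-C. Novelli, J.-Y. Thibon, *Tree expansions of some Lie idempotents*, arXiv:2307.03001.

[O] R. Otter, *The number of trees*, Ann. of Math. 49 (1948), 583–599.

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[Sc] M. Schocker, *Lie elements and Knuth relations*, arXiv:math/0209327.

[St] C. R. Stover, *The equivalence of certain categories of twisted Lie and Hopf algebras over a commutative ring*, J. Pure Appl. Algebra 86 (1993), 289–326.
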